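\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\ol}{\overline}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{quest}[thm]{Question}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}

\begin{document}

\title{Strictly Convex Homogeneous Cones in Infinite Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In finite dimensions, the only strictly convex homogeneous cones are the Lorentz cones. We show that this fails in Hilbert space. Every inseparable Hilbert space contains a smooth, strictly convex, projectively homogeneous domain that is arbitrarily close to the unit ball and is not an ellipsoid. More generally, we show that every cone in a Banach space whose Hilbert metric is Gromov hyperbolic is a section of a homogeneous cone with the same property. In separable spaces we obtain the corresponding results with a dense orbit in place of a single orbit, and we give an example in separable Hilbert space with at most two orbits.
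\end{abstract}

\maketitle

\section*{Introduction}

A strictly convex bounded domain in $\R^n$ on which a group of projective transformations acts transitively is an ellipsoid. Equivalently, a finite dimensional strictly convex cone on which a linear group acts transitively is a Lorentz cone. This follows from Vinberg's structure theory of homogeneous cones \cite{Vinberg}. It can also be proved by Benz\'ecri's rescaling method \cite{Benzecri}, applied at a point where the boundary is twice differentiable. Both arguments depend on finite dimensionality, the first through the theory of algebraic groups and the second through Alexandrov's theorem.

The question of whether the statement survives in Hilbert space is a projective relative of the isometric part of Mazur's rotations problem, which asks whether an equivalent norm on a Hilbert space must be Euclidean if its linear isometries act transitively on the sphere (see \cite{CFR}). Some characterizations of classical cones are known to extend to infinite dimensions under other symmetry assumptions. Chu \cite{Chu} studies symmetric cones in Hilbert spaces, and Lemmens, Roelands, and van Imhoff \cite{LRI} recognize Lorentz cones among strictly convex cones by the existence of an antihomogeneous order antimorphism. We do not know of an earlier answer under homogeneity alone.

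In this paper we will first describe the cones with Gromov hyperbolic Hilbert metric by three inequalities on a convex function. This is a dimension-free version of a characterization due to Benoist \cite{Benoist}, whose results we use to prove it. Then we will show that these inequalities are preserved by infinite sums with no loss in the constants. Finally, we will add together copies of a given cone seen from every possible base point. A change of base point in the sum only changes the base points of the summands, and it can be undone by a permutation.

The main results of this paper are Theorem \ref{thm:main}, which says that every hyperbolic cone is a section of a homogeneous hyperbolic cone, and Theorem \ref{thm:hilbert}, which gives a negative answer to the question above in every inseparable Hilbert space. Hyperbolic cones are smooth and strictly convex. The first theorem is analogous to Lusky's embedding of separable Banach spaces in almost transitive ones \cite{Lusky}. The use of uncountably many summands to absorb a countably supported perturbation comes from the classical proof that suitable non-$\sigma$-finite $L_p$ spaces are transitive \cite[Chapter~9]{Rolewicz}. We have not settled the question for separable spaces, where our examples have a dense orbit but are not shown to have only one, and we make no claim about Mazur's problem itself.

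All spaces are real. Here are the conventions used in this paper.

\begin{nota}
We write $\|\cdot\|$ for the norm of a Banach space and $|\cdot|$ for that of a Hilbert space. For $r\in\R$ we let $r_+=\max(r,0)$. `Differentiable' means G\^ateaux differentiable, and the derivative of $F$ at $x$ is the bounded functional $F'(x)$.
\end{nota}

\begin{defn}
A \emph{cone} in a Banach space $V$ is a non-empty open convex set $C$, closed under multiplication by positive scalars, for which there is an $\ell\in V^*$ with $\ell(v)\geq\|v\|$ for all $v\in C$.
\begin{enumerate}[label=(\roman*)]
\item An \emph{isomorphism} of cones is a bounded invertible operator taking one onto the other. $C$ is \emph{homogeneous} if $\Aut(C)$ acts transitively on $C$, and \emph{almost homogeneous} if it has a dense orbit in $C$.
\item A \emph{section} of $C$ is a cone $C\cap W$ in a closed subspace $W$ that meets $C$.
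\item $C$ is \emph{strictly convex} if $u+v\in C$ for all linearly independent $u,v\in\ol{C}$. It is \emph{smooth} if every non-zero boundary point lies on exactly one closed hyperplane disjoint from $C$.
\item $C$ is a \emph{Lorentz cone} if it is isomorphic to $\{(t,x)\in\R\times H:t>|x|\}$ for some Hilbert space $H$.
\end{enumerate}
\end{defn}

The \emph{base} $C\cap\{\ell=1\}$ is a bounded convex domain, on which $\Aut(C)$ acts by projective transformations. It is an ellipsoid exactly when $C$ is a Lorentz cone.

\section{Hyperbolic Cones}

\begin{defn}
For $u,v$ in a cone $C$, let $M(u/v)=\inf\{\lambda>0:\lambda v-u\in C\}$. The \emph{Hilbert metric} is the pseudo-metric
$$d(u,v)=\tfrac12\log\big(M(u/v)M(v/u)\big).$$
We say that $C$ is \emph{$\delta$-hyperbolic} if for all $u,v,w,z\in C$,
$$d(u,v)+d(w,z)\leq\max\big(d(u,w)+d(v,z),\,d(u,z)+d(v,w)\big)+2\delta,$$
and that it is \emph{hyperbolic} if it is $\delta$-hyperbolic for some $\delta$.
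\end{defn}

The Hilbert metric of a section is the restriction of that of the cone, so sections of $\delta$-hyperbolic cones are $\delta$-hyperbolic.

Let $\mathcal{C}_n$ be the set of cones in $\R^n$, topologized by the Hausdorff distance between their intersections with the unit sphere. If $C_k\to C$, then every point of $C$ is eventually in $C_k$, and every point outside $\ol{C}$ is eventually outside $C_k$. In particular the Hilbert metrics converge pointwise, so the $\delta$-hyperbolic cones form a closed subset of $\mathcal{C}_n$. We will need the following from the finite dimensional theory.

\begin{fact}[Benoist \cite{Benoist}; for smoothness see also Karlsson and Noskov \cite{KN}]\label{fact:benoist}
\hfill
\begin{enumerate}[label=(\roman*)]
\item Every hyperbolic cone in $\R^n$ is strictly convex and smooth.
\item If $\mathcal{F}\subseteq\mathcal{C}_n$ is closed and $\mathrm{GL}_n(\R)$-invariant and all of its members are strictly convex, then there is a $\delta$ such that all of its members are $\delta$-hyperbolic.
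\end{enumerate}
\end{fact}

A failure of strict convexity or of smoothness is visible in a section of dimension at most $3$, so part (i) holds in any Banach space.

\subsection{Potentials}

For a continuous convex function $F$ on a Banach space $X$, let
$$C_F=\{(t,x,s)\in\R\times X\times\R:t>0,\ s>tF(x/t)\}.$$
If $F$ is differentiable at $x$, let
$$F_x(h)=F(x+h)-F(x)-F'(x)h.$$
Note that $(F_x)_y=F_{x+y}$ when $F$ is differentiable everywhere.

\begin{defn}\label{defn:regular}
A \emph{potential} on $X$ is a continuous, convex, differentiable function $F:X\to[0,\infty)$ such that $F(0)=0$ and $\{F\leq1\}$ is bounded. For $K\geq1$ and $0<\theta<\frac12$, a potential is \emph{$(K,\theta)$-regular} if for all $x,h\in X$,
\begin{equation}\label{eq:regular}
F_x(-h)\leq KF_x(h),\qquad F_x(2h)\leq KF_x(h),\qquad F_x(h/2)\leq\theta F_x(h).
\end{equation}
It is \emph{regular} if it is $(K,\theta)$-regular for some $K$ and $\theta$.
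\end{defn}

A potential satisfies $F_0=F$. If $\{F\leq1\}$ lies in the ball of radius $R$, then convexity gives $\|x\|\leq R\max(1,F(x))$. So all sublevel sets of $F$ are bounded. Moreover $\|x\|\leq R(t+s)$ on $C_F$, which is therefore a cone.

\begin{lem}\label{lem:derivative}
Let $F$ be a continuous convex function, let $\xi$ be a subgradient of $F$ at $x$, and let $\psi(h)=F(x+h)-F(x)-\xi(h)$. If there is a $\theta<\frac12$ such that $\psi(h/2)\leq\theta\psi(h)$ for all $h$, then $F$ is differentiable at $x$ and $F'(x)=\xi$.
\end{lem}

\begin{proof}
The quotient $\psi(\tau h)/\tau$ is non-negative and non-decreasing in $\tau>0$. At $\tau=2^{-n}$ it is at most $(2\theta)^n\psi(h)$, so it tends to $0$ with $\tau$.
\end{proof}

The next lemma describes the effect of a change of base point.

\begin{lem}\label{lem:recenter}
Let $F$ be a $(K,\theta)$-regular potential on $X$, let $x\in X$, and let $\mu>0$. Then $\mu^{-1}F_x$ is a $(K,\theta)$-regular potential, and there is an isomorphism from $C_F$ to $C_{\mu^{-1}F_x}$ that takes $(1,x,F(x)+\mu)$ to $(1,0,1)$.
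\end{lem}

\begin{proof}
The inequalities \eqref{eq:regular} follow from $(F_x)_y=F_{x+y}$. The sublevel sets of $F_x$ are bounded because
$$(1+K)F_x(h)\geq F_x(h)+F_x(-h)\geq F(x+h)-2F(x).$$
The required isomorphism is
$$(t,y,s)\mapsto\Big(t,\ y-tx,\ \mu^{-1}\big(s-tF(x)-F'(x)(y-tx)\big)\Big),$$
as one checks on the hyperplane $t=1$.
\end{proof}

\begin{lem}\label{lem:chart}
Let $C$ be a smooth cone in $\R\times X\times\R$, with coordinates $(t,x,s)$. If $t>0$ on $C$ and $(0,0,1)\in\ol{C}$, then $C=C_F$ for some continuous convex $F:X\to\R$.
\end{lem}

\begin{proof}
The set $D=\{(x,s):(1,x,s)\in C\}$ is non-empty, open, convex, and closed under increasing $s$. It contains no line, since $C$ does not. Suppose that its projection to $X$ is not all of $X$. Then there are a non-zero $\xi\in X^*$ and a $c\in\R$ such that $\xi<c$ on this projection. The functionals $t$ and $ct-\xi(x)$ are not proportional, are positive on $C$, and vanish at $(0,0,1)$. This contradicts smoothness.

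Therefore $F(x)=\inf\{s:(x,s)\in D\}$ is finite everywhere and $D=\{s>F(x)\}$. Since $F$ is convex and locally bounded above, it is continuous.
\end{proof}

\begin{prop}\label{prop:hyp-to-reg}
Every hyperbolic cone of dimension at least $3$ is isomorphic to $C_F$ for some regular potential $F$.
\end{prop}

\begin{proof}
Let $C$ be $\delta$-hyperbolic. Choose a non-zero boundary point and a supporting functional at that point, and use them to choose coordinates as in Lemma \ref{lem:chart}. This gives $C=C_F$ for some continuous convex $F:X\to\R$. Since $C$ is strictly convex, so is $F$.

Let $\mathcal{G}$ be the set of convex functions $g:\R\to[0,\infty)$ such that $g(0)=0$, $\max(g(1),g(-1))=1$, and $C_g$ is $\delta$-hyperbolic. We claim that $\mathcal{G}$ is sequentially compact under pointwise convergence. For $g\in\mathcal{G}$, the cone $C_g$ contains the open cone generated by $(1,0,0)$, $(1,1,1)$, and $(1,-1,1)$, and it is contained in one of the two cones
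$$\{t>0,\ s>0,\ s>\pm x-t\}.$$
So any sequence in $\mathcal{G}$ has a subsequence $g_k$ for which $C_{g_k}$ converges in $\mathcal{C}_3$. The limit is $\delta$-hyperbolic, hence smooth, and by Lemma \ref{lem:chart} it has the form $C_g$ with $g$ finite. Convergence of the cones gives $g_k\to g$ pointwise, so $g\in\mathcal{G}$, as claimed.

Every $g\in\mathcal{G}$ is strictly convex by Fact \ref{fact:benoist}, so $g(1)>0$ and $g(\frac12)<\frac12g(1)$. By compactness there are $K\geq1$ and $\theta<\frac12$ such that for all $g\in\mathcal{G}$,
$$g(-1)\leq Kg(1),\qquad g(2)\leq Kg(1),\qquad g(\tfrac12)\leq\theta g(1).$$

Now fix $x\in X$ and a subgradient $\xi$ of $F$ at $x$, and define $\psi$ as in Lemma \ref{lem:derivative}. For $h\neq0$, let $g(\tau)=\psi(\tau h)/\max(\psi(h),\psi(-h))$. The cone $C_g$ is isomorphic to the section of $C_F$ by the span of $(1,x,0)$, $(0,h,0)$, and $(0,0,1)$, so $g\in\mathcal{G}$. By Lemma \ref{lem:derivative}, $F$ is differentiable at $x$ and $\psi=F_x$. Hence $F$ satisfies \eqref{eq:regular}.

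Subtracting an affine function does not change the isomorphism type of $C_F$, so we may assume that $F=F_0$. If $F(h)\leq1$, then both of the points $(1,\pm h,K+1)$ lie in $C_F$. With $\ell$ as in the definition of a cone, the sum of their norms is at most $2\ell(1,0,K+1)$. So $\{F\leq1\}$ is bounded, and $F$ is a regular potential.
\end{proof}

\begin{prop}\label{prop:reg-to-hyp}
If $F$ is a $(K,\theta)$-regular potential on a Banach space, then $C_F$ is $\delta$-hyperbolic for some $\delta$ depending only on $K$ and $\theta$.
\end{prop}

\begin{proof}
Any four points of $C_F$ lie in a section $C_G$, where $G$ is the restriction of $F$ to a subspace of dimension $n\leq4$. So fix $n$, and let $\mathcal{F}\subseteq\mathcal{C}_{n+2}$ be the set of cones isomorphic to $C_G$ for some $(K,\theta)$-regular potential $G$ on $\R^n$. By Fact \ref{fact:benoist} it is enough to show that the members of $\mathcal{F}$ are strictly convex and that $\mathcal{F}$ is closed.

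\emph{Strict convexity:} If $G_x(h)=0$ for some $h\neq0$, then \eqref{eq:regular} implies that $G$ is affine on the line $x+\R h$. Being non-negative, it is constant there, which is impossible because its sublevel sets are bounded. So $G$ is strictly convex. If $(0,x,s)\in\ol{C_G}$, then $G(\tau x)\leq\tau s$ for all $\tau>0$. Since $G(2^mx)\geq\theta^{-m}G(x)$ and $\theta^{-1}>2$, this forces $x=0$. Thus the boundary of $C_G$ consists of the rays through the points $(1,x,G(x))$ and the ray through $(0,0,1)$. The sum of non-zero points on two different such rays is in $C_G$.

\emph{Closedness:} Let $C_k\to C$ with $C_k\in\mathcal{F}$. Fix $v\in C$. We may assume that $v\in C_k$ for all $k$. By Lemma \ref{lem:recenter} there are $(K,\theta)$-regular potentials $G^k$ and isomorphisms $A_k:C_k\to C_{G^k}$ with $A_kv=e$, where $e=(1,0,1)$. By John's theorem, after a linear change of coordinates in $\R^n$ we may assume that
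$$\{|x|\leq1\}\subseteq\{x:G^k(x)\leq1,\ G^k(-x)\leq1\}\subseteq\{|x|\leq\sqrt{n}\}.$$
Then \eqref{eq:regular} implies that $G^k(x)\leq K^m$ when $|x|\leq2^m$, and that $G^k(x)>1$ when $|x|>K\sqrt{n}$. So along a subsequence $G^k$ converges locally uniformly to a convex function $G\geq0$ with $G(0)=0$ and bounded sublevel sets. For each $x$ the derivatives $(G^k)'(x)$ are bounded, and any cluster point of them is a subgradient of $G$ at $x$ for which the inequalities \eqref{eq:regular} hold. By Lemma \ref{lem:derivative}, $G$ is a $(K,\theta)$-regular potential. Also $C_{G^k}\to C_G$, since these cones lie in one fixed cone and their slices at $t=1$ converge locally.

The map $A_k$ takes $(C_k-v)\cap(v-C_k)$ onto $(C_{G^k}-e)\cap(e-C_{G^k})$. For large $k$ these sets contain a fixed ball about $0$ and are contained in another one. So $A_k$ and $A_k^{-1}$ are uniformly bounded, and a cluster point of $A_k$ is an isomorphism from $C$ to $C_G$.
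\end{proof}

\section{Sums of Potentials}

The advantage of \eqref{eq:regular} over hyperbolicity itself is that it is linear in $F$.

\begin{defn}
Let $(F^i)_{i\in I}$ be a family of $(K,\theta)$-regular potentials on $X$. Its \emph{sum} is the pair $(Y,\Phi)$ given by
$$\Phi(z)=\sum_{i\in I}F^i(z_i),\qquad Y=\{z\in X^I:\Phi(z)<\infty\}.$$
We give $Y$ the gauge of the set $\{z:\Phi(z)+\Phi(-z)\leq1\}$ as its norm.
\end{defn}

This is a Musielak-Orlicz sequence space with vector values, and the first part of the next lemma is standard for such spaces. We include the proof because our potentials need not be even.

\begin{lem}\label{lem:sum}
Let $(Y,\Phi)$ be the sum of a family $(F^i)_{i\in I}$ of $(K,\theta)$-regular potentials on $X$.
\begin{enumerate}[label=(\roman*)]
\item $Y$ is a Banach space, and the coordinate inclusions and projections are bounded. Every element of $Y$ has countable support, and the finitely supported elements are dense.
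\item $\Phi$ is a $(K,\theta)$-regular potential on $Y$, and $\Phi_z(h)=\sum_{i}F^i_{z_i}(h_i)$ for all $z,h\in Y$.
\item For every $z\in Y$, the sum of the family $(F^i_{z_i})_{i\in I}$ is $(Y,\Phi_z)$, up to equivalence of norms.
\end{enumerate}
\end{lem}

\begin{proof}
\emph{(i):} We have $\Phi(-z)\leq K\Phi(z)$ and $\Phi(2z)\leq K\Phi(z)$. Together with convexity, these show that $Y$ is a vector space in which the set defining the norm is convex, symmetric, and absorbing. The projections are bounded because each $\{F^i\leq1\}$ is bounded, so the gauge is a norm. The inclusions are bounded because each $F^i$ is continuous at $0$.

A Cauchy sequence $z^k$ converges coordinatewise to some $z$. Fatou's lemma gives $z\in Y$ and $\|z-z^k\|\leq\liminf_l\|z^l-z^k\|$, so $Y$ is complete. Each $F^i$ vanishes only at $0$, by \eqref{eq:regular} and boundedness of its sublevel sets, so elements of $Y$ have countable support. If $w$ is obtained from $z$ by deleting a large enough finite set of coordinates, then
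$$\Phi(2^mw)+\Phi(-2^mw)\leq K^m(1+K)\Phi(w)\leq1,$$
and so $\|w\|\leq2^{-m}$.

\emph{(ii):} The function $\Phi$ is convex, finite, and bounded on the unit ball, so it is continuous. The set $\{\Phi\leq1\}$ lies in the ball of radius $1+K$. Fix $z\in Y$. By convexity and non-negativity,
$$|(F^i)'(z_i)h_i|\leq F^i(z_i+h_i)+F^i(z_i-h_i).$$
So $\xi(h)=\sum_i(F^i)'(z_i)h_i$ converges absolutely for $h\in Y$ and is bounded near $0$, whence $\xi\in Y^*$. We get
$$\Phi(z+h)-\Phi(z)-\xi(h)=\sum_iF^i_{z_i}(h_i).$$
The right hand side is non-negative and satisfies the inequalities \eqref{eq:regular} term by term. By Lemma \ref{lem:derivative}, $\xi=\Phi'(z)$, and the statement follows.

\emph{(iii):} Let $Y'$ be the space of the sum of $(F^i_{z_i})_{i\in I}$. By \emph{(ii)}, $Y\subseteq Y'$. In particular $-z\in Y'$. Applying \emph{(ii)} to the new family at the point $-z$, and using $(F^i_{z_i})_{-z_i}=F^i$, we get $Y'\subseteq Y$. The coordinate projections are continuous in both norms, so the norms are equivalent by the closed graph theorem.
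\end{proof}

\begin{lem}\label{lem:permute}
Let $(Y,\Phi)$ be as in Lemma \ref{lem:sum}, let $z\in Y$, and let $\mu>0$. If there is a permutation $\pi$ of $I$ such that $F^{\pi(i)}=\mu^{-1}F^i_{z_i}$ for every $i$, then some automorphism of $C_\Phi$ takes $(1,z,\Phi(z)+\mu)$ to $(1,0,1)$.
\end{lem}

\begin{proof}
Define $U:X^I\to X^I$ by $(Uh)_{\pi(i)}=h_i$. Then
$$\Phi(Uh)=\mu^{-1}\sum_iF^i_{z_i}(h_i)$$
for every $h\in X^I$. By Lemma \ref{lem:sum}, $U$ restricts to a linear bijection of $Y$ with $\Phi\circ U=\mu^{-1}\Phi_z$. It is bounded by the closed graph theorem. So $(t,h,s)\mapsto(t,Uh,s)$ is an isomorphism from $C_{\mu^{-1}\Phi_z}$ to $C_\Phi$ that fixes $(1,0,1)$. Compose it with the isomorphism from Lemma \ref{lem:recenter}.
\end{proof}

\section{Homogeneity}

\subsection{Sections of Homogeneous Cones}

Now we can prove the embedding theorem.

\begin{thm}\label{thm:main}
Let $C$ be a hyperbolic cone in a Banach space $V$ of dimension at least $3$.
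\begin{enumerate}[label=(\roman*)]
\item $C$ is isomorphic to a section of a homogeneous hyperbolic cone in a Banach space whose density character is at most the cardinality of $V$.
\item If $V$ is separable, then $C$ is isomorphic to a section of an almost homogeneous hyperbolic cone in a separable Banach space.
\end{enumerate}
\end{thm}

\begin{proof}
By Proposition \ref{prop:hyp-to-reg} we may assume that $C=C_F$ for a $(K,\theta)$-regular potential $F$ on a Banach space $X$.

\emph{(i):} Let $\Gamma=X\times(0,\infty)$ and $I=\Gamma\times\omega_1$. For $i=(a_i,\lambda_i,\alpha_i)\in I$, let $F^i=\lambda_iF_{a_i}$. These are $(K,\theta)$-regular potentials by Lemma \ref{lem:recenter}. Let $(Y,\Phi)$ be their sum. The cone $C_\Phi$ is hyperbolic by Lemma \ref{lem:sum} and Proposition \ref{prop:reg-to-hyp}. Restricting to the coordinate $i=(0,1,0)$ gives a section isomorphic to $C_F$. The bound on the density character holds because finitely supported elements are dense in $Y$.

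Every point of $C_\Phi$ is a positive multiple of $(1,z,\Phi(z)+\mu)$ for some $z\in Y$ and $\mu>0$. Consider the two maps from $I$ to $\Gamma$ given by
$$\gamma(i)=(a_i,\lambda_i),\qquad\gamma'(i)=(a_i+z_i,\lambda_i/\mu).$$
Every fiber of $\gamma$ has cardinality $\aleph_1$. The fiber of $\gamma'$ over $(a,\lambda)$ differs from the fiber of $\gamma$ over $(a,\mu\lambda)$ only within the support of $z$, which is countable. So every fiber of $\gamma'$ has cardinality $\aleph_1$ as well. Hence there is a permutation $\pi$ of $I$ with $\gamma\circ\pi=\gamma'$, and
$$F^{\pi(i)}=\mu^{-1}\lambda_iF_{a_i+z_i}=\mu^{-1}F^i_{z_i}.$$
By Lemma \ref{lem:permute}, our point is in the orbit of $(1,0,1)$.

\emph{(ii):} Let $X_0$ be a countable dense additive subgroup of $X$. Repeat the construction with $\Gamma=X_0\times\mathbb{Q}_{>0}$ and $I=\Gamma\times\omega$. Now $Y$ is separable. If $z$ is finitely supported with entries in $X_0$ and $\mu$ is rational, then $\gamma'$ takes values in $\Gamma$, and all fibers of $\gamma$ and $\gamma'$ are countably infinite. So $(1,z,\Phi(z)+\mu)$ is in the orbit of $(1,0,1)$, as before. The positive multiples of these points are dense in $C_\Phi$.
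\end{proof}

Since sections of hyperbolic cones are hyperbolic, we get an exact description of the sections that occur.

\begin{cor}
A cone of dimension at least $3$ is isomorphic to a section of a homogeneous hyperbolic cone if and only if it is hyperbolic.
\end{cor}

If the larger cone is required to be finite dimensional, then only Lorentz cones occur.

\subsection{Cones in Hilbert Space}

The space built in Theorem \ref{thm:main} depends on $F$. The following condition keeps it Hilbertian.

\begin{defn}
A potential $F$ on a Hilbert space is \emph{$\Lambda$-pinched} if
$$|h|^2\leq F_x(h)\leq\Lambda|h|^2$$
for all $x$ and $h$.
\end{defn}

A $\Lambda$-pinched potential is regular. The first two inequalities in \eqref{eq:regular} hold with $K=4\Lambda$. For the third, note that
$$F_x(h)-2F_x(h/2)=F_{x+h/2}(h/2)+F_{x+h/2}(-h/2)\geq\tfrac12|h|^2\geq\tfrac{1}{2\Lambda}F_x(h),$$
so we can take $\theta=\frac12-\frac{1}{4\Lambda}$.

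\begin{cor}
Every $\Lambda$-pinched potential on a Hilbert space $H$ extends to a $\Lambda$-pinched potential $\Phi$ on a Hilbert space containing $H$ such that $C_\Phi$ is homogeneous.
\end{cor}

\begin{proof}
In the proof of Theorem \ref{thm:main}, the space $Y$ is the Hilbert space with $|z|^2=\sum_i\lambda_i|z_i|^2$, up to equivalence of norms. Part \emph{(ii)} of Lemma \ref{lem:sum} shows that $\Phi$ is $\Lambda$-pinched for this norm.
\end{proof}

This already gives counterexamples of density character $2^{\aleph_0}$. We can do better by replacing the sum with an integral and starting from a potential that has only three kinds of base points up to dilation.

\begin{thm}\label{thm:hilbert}
Let $\e>0$ and let $\kappa$ be an infinite cardinal. There is a hyperbolic cone $C$ in the Hilbert space of density character $\kappa$ with the following properties.
\begin{enumerate}[label=(\roman*)]
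\item $C$ is smooth and strictly convex, and it is not a Lorentz cone.
\item $C$ has a base $\Omega$ with $(1+\e)^{-1/2}B\subseteq\Omega\subseteq B$, where $B$ is the open unit ball of a Hilbert space.
\item If $\kappa$ is uncountable, then $C$ is homogeneous.
\item If $\kappa=\aleph_0$, then $C$ is almost homogeneous, and $\Aut(C)$ has at most two orbits on $C$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $f(r)=r^2+\e r_+^2$. This is a $(1+\e)$-pinched potential on $\R$, and
\begin{equation}\label{eq:scale}
f_{cb}(cr)=c^2f_b(r)\qquad\text{for all }c>0.
\end{equation}
Let $(S,m)$ be the disjoint union of measure spaces $S_1$, $S_{-1}$, and $S_0$. Here $S_1$ and $S_{-1}$ are copies of $\R$ with Lebesgue measure. The space $S_0$ is a disjoint union of $\kappa$ such copies if $\kappa$ is uncountable, and is empty otherwise. Let $H=L_2(S,m)$ be the Hilbert sum of the $L_2$ spaces of these copies, and let $\beta$ be the function equal to $\sigma$ on $S_\sigma$. Define
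$$\Phi(z)=\int_Sf_{\beta}(z)\,dm\qquad(z\in H).$$
Pointwise we have
$$f_\beta(z+h)=f_\beta(z)+\big(f'(\beta+z)-f'(\beta)\big)h+f_{\beta+z}(h),$$
and the coefficient of $h$ is at most $2(1+\e)|z|$ in absolute value. It follows that $\Phi$ is a $(1+\e)$-pinched potential with
$$\Phi_z(h)=\int_Sf_{\beta+z}(h)\,dm.$$
Let $C=C_\Phi$. It is hyperbolic by Proposition \ref{prop:reg-to-hyp}.

\emph{(i):} Smoothness and strict convexity follow from hyperbolicity. If $A\subseteq S_{-1}$ has measure $1$, then $\Phi(\tau1_A)=\tau^2+\e(\tau-1)_+^2$. So $C$ has a $3$-dimensional section bounded by arcs of two different conics, whereas every section of a Lorentz cone is a Lorentz cone.

\emph{(ii):} Let $\Omega=\{(z,r)\in H\times\R:(1-r,z,1+r)\in C\}$. Since $|z|^2\leq\Phi(z)\leq(1+\e)|z|^2$,
$$\{(1+\e)|z|^2+r^2<1\}\subseteq\Omega\subseteq\{|z|^2+r^2<1\}.$$

\emph{(iii):} Fix $z\in H$ and $\mu>0$. We may assume that $z$ is Borel and vanishes outside countably many copies of $\R$. Let $\beta'=\sgn(\beta+z)$ and $S'_\sigma=\{\beta'=\sigma\}$. Let $w=|\beta+z|$ on $S'_1\cup S'_{-1}$ and $w=1$ on $S'_0$, and let $d\nu=\mu^{-1}w^2\,dm$. By \eqref{eq:scale},
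\begin{equation}\label{eq:density}
\mu^{-1}\Phi_z(h)=\int_Sf_{\beta'}(h/w)\,d\nu.
\end{equation}

The spaces $(S'_{\pm1},\nu)$ are standard, non-atomic, and $\sigma$-finite. They have infinite measure, because $|z|<\frac12$ outside a set of finite measure. Hence each is isomorphic modulo null sets to $\R$ with Lebesgue measure. The space $(S'_0,\nu)$ consists of $\kappa$ rescaled copies of $\R$ on which $z$ vanishes, together with one standard non-atomic $\sigma$-finite piece. That piece can be absorbed into one of the copies, so $(S'_0,\nu)$ is isomorphic to $(S_0,m)$.

Combining these gives an isomorphism $T:(S,m)\to(S,\nu)$ with $\beta'\circ T=\beta$. The operator $Uh=(h/w)\circ T$ maps $H$ onto $H$ and satisfies $|Uh|^2=\mu^{-1}|h|^2$. By \eqref{eq:density}, $\Phi\circ U=\mu^{-1}\Phi_z$. As in Lemma \ref{lem:permute}, this yields an automorphism of $C$ taking $(1,z,\Phi(z)+\mu)$ to $(1,0,1)$. So $C$ is homogeneous.

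\emph{(iv):} Now $S_0$ is empty. If $S'_0$ is null, then the argument in \emph{(iii)} shows that $(1,z,\Phi(z)+\mu)$ is in the orbit of $(1,0,1)$. Such $z$ are dense. Indeed, if $u\in H$ vanishes nowhere, then the sets $\{\beta+z+\tau u=0\}$ for $\tau\in\R$ are pairwise disjoint, so all but countably many of them are null.

Suppose instead that $S'_0$ is not null. By the case $b=0$ of \eqref{eq:scale}, the identity \eqref{eq:density} holds for any choice of a positive $w$ on $S'_0$. Choose $w$ so that $\nu(S'_0)=\infty$. Let $\Psi$ be defined like $\Phi$, but with $S_0$ a single copy of $\R$. The argument in \emph{(iii)} now gives an isomorphism from $C_\Phi$ to $C_\Psi$ taking $(1,z,\Phi(z)+\mu)$ to $(1,0,1)$. Since $\Psi$ does not depend on $z$ or $\mu$, all points of this second kind lie in one orbit.
\end{proof}

The two cases in part \emph{(iv)} resemble the two orbits on the unit sphere of $L_p[0,1]$ for $p\neq2$, which are distinguished by whether a function has full support. In both settings an uncountable supply of summands removes the distinction, and we do not know how to remove it in a separable space.

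\begin{quest}
Is every homogeneous hyperbolic cone in a separable Banach space a Lorentz cone?
\end{quest}

All of the automorphisms constructed above preserve the boundary ray through $(0,0,1)$. In the homogeneous examples they act transitively on the remaining boundary rays. This suggests a second question. A positive answer to it would also answer the isometric part of Mazur's problem.

\begin{quest}
If $C$ is a cone in a Hilbert space and $\Aut(C)$ acts transitively on the rays in the boundary of $C$, must $C$ be a Lorentz cone?
\end{quest}

\end{document}
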